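# A short proof of existence for marked Gibbs point processes with unbounded interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rœlly and Zass proved that marked Gibbs point processes exist for stable energies with unbounded marks and a finite but random range. We give a short, self-contained proof that uses no specific entropy, large deviations or ergodic theorem. The key observation is that the Hardy–Littlewood maximal inequality turns a first-moment bound into uniform temperedness of randomly shifted finite-volume Gibbs measures. In a separate section we show that the local stability hypothesis can be removed.

## 1. Previous work and what is new

Dereudre [2] constructed the Quermass-interaction process with unbounded grains. Rœlly and Zass [11, Theorem 1] extended this to general energies, under four hypotheses: a moment condition on the marks, stability, a range condition and local stability. Petráková [9] reformulated the range condition and kept their proof. Related existence results cover geometry-dependent interactions [3], unmarked interactions of infinite range [4], and the Asakura–Oosawa model with unbounded radii [7]. All of these rely on the Georgii–Zessin theorem that level sets of the specific entropy are compact [6]. To my knowledge, the proof in [11] is the only one available for the general theorem.

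That proof has five parts:

1. a moment bound, obtained from two Cramér–Chernoff estimates;
2. compactness, obtained from the specific entropy of a periodised sequence;
3. temperedness of the limit, obtained from a spatial ergodic theorem;
4. a uniform estimate on an auxiliary class of configurations, obtained from an equi-integrability lemma of [6];
5. the DLR equations, obtained with a second approximating sequence and cut-off kernels.

The auxiliary class is introduced because a uniform estimate on the tempered sets themselves is rejected in [11, end of §3.3].

**What is new.** We prove such an estimate, (7) below, for randomly shifted finite-volume measures. It follows from Jensen's inequality and a covering argument. The hypotheses are uniform on each tempered set, so compactness and the DLR equations then follow by dominated convergence. This proves the full theorem, under the range condition of either [11] or [9]. It also gives invariance under all translations and an explicit tail bound for the temperedness parameter. Section 3 is the entire proof. Section 4, which removes local stability, is not needed for it.

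**What is borrowed.** Random shifts are standard, and our measures $Q_n$ appear in [4]. Steps 3 and 4 follow the classical pattern of local equicontinuity and quasilocality ([10], [5, Chapter 4]), which was used for marked pair interactions in [1]. Apart from basic measure theory and limits along an ultrafilter, we use only the Ionescu-Tulcea theorem [8, Theorem 6.17]: on a countable product of arbitrary measurable spaces, a law for the first coordinate and a probability kernel for each further coordinate given its predecessors define a probability measure.

## 2. Setting and statement

Fix $d\ge1$, $z>0$, $\delta>0$, and a Borel probability measure $\mu$ on a normed space $\mathcal S$ of marks. A *volume* is a bounded Borel subset of $\mathbb R^d$. Write $\Lambda_n=[-n,n)^d$, and let $B(u,l)$ be the open ball with centre $u$ and radius $l$.

Let $\Omega$ be the set of configurations $\gamma\subset\mathbb R^d\times\mathcal S$ whose locations are distinct and locally finite. It carries the $\sigma$-algebra generated by the counting variables. We write $\gamma_B$ for the part of $\gamma$ located in $B$, $\eta\zeta$ for a union, $\gamma-u$ for a translate, and $\Omega_\Lambda$ for the configurations located in $\Lambda$. Let $\mathcal F_\Lambda$ be the $\sigma$-algebra generated by $\gamma_\Lambda$. A function is *local* if it is $\mathcal F_\Lambda$-measurable for some volume $\Lambda$. All functions are taken to be measurable, and $\nu(F)$ means $\int F\,d\nu$.

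Put
$$\psi(m)=1+\|m\|^{d+\delta},\qquad W(\gamma)=\sum_{(x,m)\in\gamma}\psi(m).$$
The sets of *tempered* configurations are
$$\mathcal M^t=\{\gamma:\ W(\gamma_{B(0,l)})\le t\,l^d\ \text{ for } l=1,2,\dots\},\qquad t=1,2,\dots$$

Let $\pi_\Lambda$ be the Poisson process on $\Lambda\times\mathcal S$ with intensity $z\,dx\otimes\mu$, and let $\lambda_\Lambda=e^{z|\Lambda|}\pi_\Lambda$. These measures factorise over disjoint volumes, and
$$\lambda_\Lambda(\{\emptyset\})=1,\qquad \lambda_\Lambda(e^{bW})=\exp\big(z|\Lambda|\,\mu(e^{b\psi})\big).\tag{1}$$

An *energy* is a translation-invariant function $H$ from finite configurations to $\mathbb R\cup\{+\infty\}$ with $H(\emptyset)=0$. We take it to be *hereditary*: $H(\gamma)<\infty$ implies $H(\gamma_B)<\infty$ for all Borel $B$. As explained below, this is automatic in [11]. Let
$$K_t=\{\gamma\in\mathcal M^t:\ H(\gamma_{\Lambda_k})<\infty\text{ for all }k\},\qquad K=\bigcup_tK_t .$$
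Each $K_t$ is closed under restriction. For a volume $\Lambda$ and a configuration with $\gamma_{\Lambda^c}\in K$, the conditional energy is
$$H_\Lambda(\gamma)=\lim_{k\to\infty}\big[H(\gamma_{\Lambda_k})-H(\gamma_{\Lambda_k\setminus\Lambda})\big].\tag{2}$$
The subtracted term is finite, so no convention for $\infty-\infty$ is needed.

### Hypotheses

- **(M)** $\int\exp(\|m\|^{d+2\delta})\,\mu(dm)<\infty$. We use only the consequence that (1) is finite for every $b$.
- **(S)** $H\ge-cW$ for some $c\ge0$.
- **(R)** For every $\Lambda$ and $t$ there is $k_0$ such that the sequence in (2) is constant for $k\ge k_0$, for all $\gamma\in\mathcal M^t$ with $\gamma_{\Lambda^c}\in K$.
- **(LS)** For every $\Lambda$ and $t$ there is $c'=c'(\Lambda,t)$ such that $H_\Lambda(\eta\xi_{\Lambda^c})\ge-c'W(\eta)$ for all $\eta\in\Omega_\Lambda$ and $\xi\in K_t$.

*The hypotheses of [11] imply these.* Conditions (M) and (S) are $(\mathcal H_m)$ and $(\mathcal H_{st})$. Condition (LS) is $(\mathcal H_{loc.st})$, restricted from $\mathcal M^t$ to $K_t$. Since $(\mathcal H_{loc.st})$ forbids $H(\gamma)-H(\gamma_{\Lambda^c})=-\infty$ for finite $\gamma$, it also implies heredity.

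Finally, $(\mathcal H_r)$ says that $H_\Lambda(\gamma)=H(\gamma_\Delta)-H(\gamma_{\Delta\setminus\Lambda})$ for $\gamma\in\mathcal M^t$, where $\Delta$ is the $r$-neighbourhood of $\Lambda$. In both [11] and [9], $r$ depends only on $\Lambda$, on $t$, and monotonically on the largest mark norm in $\gamma_\Lambda$. That norm is bounded on $\mathcal M^t$, so $\Delta\subset\Lambda_{k_0}$ for some $k_0=k_0(\Lambda,t)$. For $k\ge k_0$, the configuration $\gamma_{\Lambda_k}\in\mathcal M^t$ has the same $\Delta$ as $\gamma$. Applying $(\mathcal H_r)$ to it gives (R).

### Gibbs measures

The following objects depend on a volume $\Lambda$, which we omit from the notation. Let $w(\gamma)=e^{-H_\Lambda(\gamma)}$ if $\gamma_{\Lambda^c}\in K$, and $w(\gamma)=0$ otherwise.

If $\xi\in K_t$ and $\eta\in\Omega_\Lambda$ has $W(\eta)\le s$, with $s$ an integer, then $\eta\xi_{\Lambda^c}\in\mathcal M^{t+s}$. So (R) shows that $w$ is well defined and finite. It also shows that, for all $k$ large enough in terms of $\Lambda,t,s$,
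$$w(\eta\xi_{\Lambda^c})=w(\eta\xi_{\Lambda_k\setminus\Lambda})\qquad\text{whenever }\xi\in K_t,\ \eta\in\Omega_\Lambda,\ W(\eta)\le s.\tag{3}$$

Define
$$NF(\xi)=\int (Fw)(\eta\xi_{\Lambda^c})\,\lambda_\Lambda(d\eta),\qquad Z=N1,\qquad \Xi F=NF/Z,$$
with $\Xi F=0$ where $Z\in\{0,\infty\}$. The term $\eta=\emptyset$ gives $Z\ge1$ on $K$, and (LS) gives $Z<\infty$ everywhere. On $K$, the operator $\Xi$ is the Gibbs kernel of [11].

A probability measure $P$ with $P(K)=1$ is a *Gibbs measure* if it satisfies the DLR equations
$$P(\Xi F)=P(F)\qquad\text{for every volume }\Lambda\text{ and every bounded local }F.$$

**Theorem 1.** *Under (M), (S), (R) and (LS) there is a Gibbs measure $P$. It can be chosen invariant under all translations of $\mathbb R^d$ and such that $P(K_t^c)\le C/t$ for all $t$, where*
$$C=3^d\,|B(0,1)|\,a,\qquad a=z\,\mu(e^{(c+1)\psi}).$$

## 3. Proof of Theorem 1

### Step 1. Finite volume

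For a volume $D$ let $P_D=e^{-H}\lambda_D/\lambda_D(e^{-H})$. The denominator is finite by (S) and (1), and it is at least $1$ because $H(\emptyset)=0$. Hence $P_D\le e^{cW}\lambda_D$, and Jensen's inequality gives
$$P_D(W)\le\log P_D(e^W)\le\log\lambda_D(e^{(c+1)W})=a|D|.\tag{4}$$

Let $\Lambda\subset D$, $\eta\in\Omega_\Lambda$ and $\zeta\in\Omega_{D\setminus\Lambda}$. Then $e^{-H(\eta\zeta)}=e^{-H(\zeta)}w(\eta\zeta)$. This is the definition of $w$ if $H(\zeta)<\infty$, and otherwise both sides vanish by heredity. By Fubini's theorem,
$$P_D(F)=\frac1{\lambda_D(e^{-H})}\int e^{-H(\zeta)}\,NF(\zeta)\,\lambda_{D\setminus\Lambda}(d\zeta).\tag{5}$$
Since $\Xi F(\xi)$ depends only on $\xi_{\Lambda^c}$, we have $N(\Xi F)=Z\cdot\Xi F=NF$. So, for bounded $F$,
$$P_D(\Xi F)=P_D(F)\qquad\text{whenever }\Lambda\subset D.\tag{6}$$

### Step 2. A configuration is tempered around most centres

The following is the Hardy–Littlewood maximal inequality [12, Theorem 7.4], with its usual proof.

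**Lemma.** *For a finite configuration $\gamma$, the set $U=\{u\in\mathbb R^d:\gamma-u\notin\mathcal M^t\}$ has Lebesgue measure at most $3^d|B(0,1)|\,W(\gamma)/t$.*

*Proof.* Every $u\in U$ is the centre of a ball with $W(\gamma_{B(u,l)})>tl^d$. Cover a given compact subset of $U$ by finitely many such balls. Go through them in order of decreasing radius, keeping each ball that is disjoint from those already kept. The kept balls $B(u_i,l_i)$ are disjoint, so $t\sum_il_i^d\le W(\gamma)$. Every discarded ball meets a kept ball at least as large, so the balls $B(u_i,3l_i)$ cover the compact set. Inner regularity of Lebesgue measure finishes the proof. ∎

Now view $P_{\Lambda_n}$ from a uniformly chosen centre:
$$Q_n(F)=\frac1{|\Lambda_n|}\int P_{\Lambda_n}(d\gamma)\int_{\Lambda_n}F(\gamma-u)\,du=\frac1{|\Lambda_n|}\int_{\Lambda_n}P_{\Lambda_n-u}(F)\,du .$$
The second equality is translation invariance of $H$. The measure $Q_n$ is carried by finite configurations of finite energy, and such a configuration is in $K_t$ as soon as it is in $\mathcal M^t$. The Lemma and (4) therefore give
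$$Q_n(K_t^c)\le \frac{3^d|B(0,1)|\,P_{\Lambda_n}(W)}{t\,|\Lambda_n|}\le\frac Ct\qquad\text{for all }n\text{ and }t.\tag{7}$$

### Step 3. The limit

Fix a free ultrafilter on $\mathbb N$. For bounded $F$, let $Q(F)$ be the limit of $Q_n(F)$ along it. Then $Q$ is a positive linear functional with $Q(1)=1$, and
$$Q(K_t^c)\le C/t,\qquad Q(\Xi F)=Q(F)\quad\text{for every }\Lambda .$$
The first property is (7). The second follows from (6), because the proportion of $u\in\Lambda_n$ with $\Lambda\subset\Lambda_n-u$ tends to $1$. Also, $Q$ is translation invariant, because $|\Lambda_n\triangle(\Lambda_n+v)|=o(|\Lambda_n|)$ for each $v$.

For $A\in\mathcal F_\Lambda$, condition (LS) and the bound $Z\ge1$ on $K_t$ give
$$Q(A)=Q(\Xi1_A)\le C/t+\lambda_\Lambda\big(1_A\,e^{c'(\Lambda,t)W}\big).$$
The exponential is integrable and $t$ is arbitrary. Hence
$$A_j\in\mathcal F_\Lambda,\quad \pi_\Lambda(A_j)\to0\qquad\Longrightarrow\qquad Q(A_j)\to0 .\tag{8}$$
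Thus $Q$ is countably additive on $\mathcal F_{\Lambda_k}$, and there it has a density $f_k$ with respect to $\pi_{\Lambda_k}$.

These consistent laws extend to a probability measure $P$ on $\Omega$. Indeed, $\Omega$ is the product of $\Omega_{\Lambda_1}$ and the spaces $\Omega_{\Lambda_{k+1}\setminus\Lambda_k}$, and the Ionescu-Tulcea theorem applies to the initial law $f_1\pi_{\Lambda_1}$ and the kernels
$$\frac{f_{k+1}(\gamma\eta)}{f_k(\gamma)}\,\pi_{\Lambda_{k+1}\setminus\Lambda_k}(d\eta),\qquad\gamma\in\Omega_{\Lambda_k}.$$
By consistency these are probability measures for $f_k\pi_{\Lambda_k}$-almost every $\gamma$. For the remaining $\gamma$, use $\pi_{\Lambda_{k+1}\setminus\Lambda_k}$ instead.

So $P=Q$ on bounded local functions, and in particular $P$ is translation invariant. The set $K_t$ is the decreasing intersection of the local events $\{\gamma_{\Lambda_k}\in K_t\}$, each of which has probability at least $Q(K_t)$. Hence $P(K_t^c)\le C/t$ and $P(K)=1$.

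### Step 4. The DLR equations

Call a bounded function $G$ *quasilocal* if, for every $t$,
$$\varepsilon_{t,k}:=\sup_{\xi\in K_t}|G(\xi)-G(\xi_{\Lambda_k})|\longrightarrow0\qquad(k\to\infty).$$
Since $P$ and $Q$ agree on the local function $\xi\mapsto G(\xi_{\Lambda_k})$, we have
$$|P(G)-Q(G)|\le2\varepsilon_{t,k}+4\|G\|_\infty\, C/t.$$
Letting $k\to\infty$ and then $t\to\infty$ gives
$$P(G)=Q(G)\qquad\text{for every quasilocal }G.\tag{9}$$

Fix $\Lambda$ and a local $F$ with $0\le F\le1$. We claim that $\Xi F$ is quasilocal. Fix $t$ and $s$. Take $k$ so large that (3) holds and $F$ is $\mathcal F_{\Lambda_k}$-measurable. Let $\xi\in K_t$ and $\xi'=\xi_{\Lambda_k}\in K_t$.

The integrands defining $NF(\xi)$ and $NF(\xi')$ coincide when $W(\eta)\le s$. By (LS), both always lie in $[0,e^{c'W(\eta)}]$. Hence
$$|NF(\xi)-NF(\xi')|\le\rho_s:=\lambda_\Lambda\big(e^{c'W}1_{\{W>s\}}\big),$$
and the same bound holds for $Z=N1$. Since $Z(\xi)\ge1$ and $0\le\Xi F\le1$,
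$$|\Xi F(\xi)-\Xi F(\xi')|\le\frac{|NF(\xi)-NF(\xi')|+\Xi F(\xi')\,|Z(\xi')-Z(\xi)|}{Z(\xi)}\le2\rho_s .$$
By dominated convergence $\rho_s\to0$ as $s\to\infty$, which proves the claim. Now (9) gives
$$P(\Xi F)=Q(\Xi F)=Q(F)=P(F).$$
By linearity this holds for every bounded local $F$. Theorem 1 is proved. ∎

## 4. Local stability can be removed

For unmarked stable energies that have finite range or are "intensity regular", existence is known without local stability [3, 4]. The following result for the setting of [11] appears to be new.

**Theorem 2.** *For a hereditary energy, the conclusions of Theorem 1 hold under (M), (S) and (R) alone.*

*Proof.* The proofs of (3), (4), (5) and (7) did not use (LS). Define $Q$ as before. Once (8) is known for the cubes $\Lambda_k$, the construction of $P$, its invariance, its tail bound and (9) follow unchanged. So we need new proofs only of (8) and of the DLR equations.

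**Proof of (8).** This is the usual entropy estimate, written in dual form. Let $\Lambda=\Lambda_k$, $A\in\mathcal F_\Lambda$, $p=\pi_\Lambda(A)$, $b>0$ and $n>k$. For $v\in\Lambda$ put
$$X_v(\gamma)=\sum_{u\in(v+2k\mathbb Z^d)\cap\Lambda_{n-k}}1_A(\gamma-u).$$
The cubes $\Lambda+u$ in this sum are disjoint and lie in $\Lambda_n$. So under $\pi_{\Lambda_n}$ the variable $X_v$ is binomial, with success probability $p$ and at most $|\Lambda_n|/|\Lambda|$ trials. Jensen's inequality and $P_{\Lambda_n}\le e^{cW}\lambda_{\Lambda_n}$ give
$$P_{\Lambda_n}(bX_v-cW)\le\log\lambda_{\Lambda_n}(e^{bX_v})\le|\Lambda_n|\Big(z+\frac{pe^b}{|\Lambda|}\Big).$$
Use (4), integrate over $v\in\Lambda$, and divide by $|\Lambda_n|$. Since $\int_\Lambda X_v\,dv=\int_{\Lambda_{n-k}}1_A(\gamma-u)\,du$ and $|\Lambda_{n-k}|/|\Lambda_n|\to1$, we obtain
$$b\,Q(A)\le(ca+z)|\Lambda|+e^b\,\pi_\Lambda(A).$$
As $b$ is arbitrary, (8) follows.

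**Proof of the DLR equations.** We pass to the limit in Ruelle's form of the equilibrium equations [13]. Fix a volume $\Lambda$ and put
$$TF(\xi)=1_{\{\xi_\Lambda=\emptyset\}}\,NF(\xi).$$
Because $\lambda_\Lambda(\{\emptyset\})=1$, identity (5) says that $P_D(F)=P_D(TF)$ for $D\supset\Lambda$. Hence $Q(F)=Q(TF)$ whenever $F\geq0$ and both $F$ and $TF$ are bounded.

Take $F=1_A/(1+w)$, where $A$ is a local event. It is bounded, and it is quasilocal by (R). Since $0\le Fw\le1$, the function $TF$ is bounded. It is also quasilocal, because for large $k$, (3) gives
$$\sup_{\xi\in K_t}|TF(\xi)-TF(\xi_{\Lambda_k})|\le\lambda_\Lambda(W>s).$$
By (9), $P(F)=P(TF)$. As functions of $A$, both sides are finite measures, so the equality extends to all measurable $A$. Since $w<\infty$, monotone convergence gives $P(F)=P(TF)$ for every $F\ge0$.

The choice $F=1$ shows that $Z<\infty$ almost everywhere on $\{\xi_\Lambda=\emptyset\}$. For bounded $F\ge0$ we have $N(\Xi F)=NF$ wherever $Z<\infty$. Thus $T(\Xi F)=TF$ holds $P$-almost surely, and
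$$P(\Xi F)=P(T\,\Xi F)=P(TF)=P(F).$$
In particular $P(\Xi1)=1$, so $0<Z<\infty$ almost surely. ∎

Theorem 2 is strictly more general than Theorem 1. Join two locations when their distance is at most $1$, and let $H$ be the sum of $|x-y|^{-1}$ over the connected components $\{x,y\}$ that have exactly two points. This energy is finite and non-negative, with range at most $3$. However, adding one point next to an isolated pair at distance $\varepsilon$ lowers it by $1/\varepsilon$, so (LS) fails.
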